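\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Vm}{\mathcal{V}}

\begin{document}

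\title{Picard numbers of Gorenstein spherical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Gorenstein spherical Fano variety $X$ of dimension $d$
and rank $r$ has a closed orbit $Y$ such that the kernel of
$\Pic(X)\to\Pic(Y)$ has rank at most $2r$. It follows that the Picard number
of $X$ is at most $d+r$. We do not assume that $X$ is $\Q$-factorial. We
describe the cases of equality and find the largest Picard number for every
$d$ and $r$. This strengthens the bound $2d$, which is due to Gagliardi and
Hofscheier in the $\Q$-factorial case and to He and Nill in the toric case.
\end{abstract}

\maketitle

\section{Introduction}

A Gorenstein Fano variety is a normal projective complex variety $X$ for which
$-K_X$ is an ample Cartier divisor. If $X$ is toric and $\Q$-factorial of
dimension $d$, then its Picard number $\rho_X$ is at most $2d$ by a theorem of
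Casagrande (see \cite{Cas06}). Pasquier extended this bound to horospherical
varieties in \cite{Pas08}, and Gagliardi and Hofscheier extended it to
spherical varieties in \cite[Theorem~1.10]{GH15}. In this paper, we remove the
assumption of $\Q$-factoriality from the last result and replace $2d$ by the
optimal bound in terms of the dimension and the rank.

We fix a connected reductive complex group $G$, a Borel subgroup $B$, and a
maximal torus $T\subseteq B$. A normal irreducible $G$-variety $X$ is
\emph{spherical} if $B$ has an open orbit in $X$. The weights of the
$B$-semi-invariant rational functions on $X$ form a lattice $\Mm$, whose rank
$r$ is the \emph{rank} of $X$. Let $P$ be the stabilizer of the open $B$-orbit
and $P^-$ the opposite parabolic subgroup. By the local structure theorem (see
\cite[Theorem~4.7]{Tim11}), the flag variety $F\coloneqq G/P^-$ has dimension
$d-r$, and $X$ is toric if $r=d$.

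We compare the Picard group of $X$ with the Picard groups of its closed
$G$-orbits, which are flag varieties. The extreme case involves the smooth
toric del Pezzo surface $S_3$ of degree six.

\begin{definition}
Let $X$ be a projective spherical variety of rank $r$. For a closed orbit
$Y\subseteq X$ let $k_Y$ be the rank of the kernel of $\Pic(X)\to\Pic(Y)$, and
let $k(X)$ be the least of the numbers $k_Y$. We call $X$ \emph{hexagonal} if
$r$ is even and
\[
X\cong G\times_{P^-}(S_3)^{r/2},
\]
where $P^-$ acts through a surjection onto the torus of $(S_3)^{r/2}$.
\end{definition}

\begin{theorem}\label{th:orbit}
Every Gorenstein spherical Fano variety $X$ of rank $r$ satisfies
\[
k(X)\le 2r,
\]
and equality holds if and only if $X$ is hexagonal.
\end{theorem}

From Theorem~\ref{th:orbit} we obtain the following bound on the Picard number.

\begin{theorem}\label{th:picard}
Every Gorenstein spherical Fano variety $X$ of dimension $d$ and rank $r$
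satisfies
\[
\rho_X\le 2r+\rho_F\le d+r.
\]
The first inequality is an equality if and only if $X$ is hexagonal, and the
second one if and only if $F\cong(\Pb^1)^{d-r}$. In particular, $\rho_X\le 2d$,
and $\rho_X=2d$ holds only for $X\cong(S_3)^{d/2}$.
\end{theorem}

\begin{cor}\label{cor:max}
Consider Gorenstein spherical Fano varieties of dimension $d$.
\begin{enumerate}
\item For $0\le r\le d$, the largest Picard number in rank $r$ is
$d+2\lfloor r/2\rfloor$.
\item For $0<r<d$, the largest Picard number of a non-horospherical one of rank
$r$ is $d+r-1$.
\item Those not isomorphic to a toric variety have Picard number at most
$2d-2$. This value is attained for every odd $d\ge3$.
\end{enumerate}
\end{cor}

The bound $d+r$ goes back to Pasquier for $\Q$-factorial horospherical
varieties (see \cite{Pas08}). For $\Q$-factorial spherical varieties,
\cite[Proposition~12.6]{GH15} gives $\rho_X\le 2r+|\Dm|$, where the number
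$|\Dm|$ of colors can be as large as $2(d-r)$. Theorem~\ref{th:orbit} also
extends this inequality to the general case (see
Proposition~\ref{prop:restr}). For toric varieties, the assumption of
$\Q$-factoriality was recently removed by He and Nill in \cite{HN26}; their
theorem is the case $r=d$ of Theorem~\ref{th:picard}. The Gorenstein assumption
cannot be removed, as toric log del Pezzo surfaces have unbounded Picard number.

Our proof builds on the method of He and Nill, which combines the arguments of
Casagrande and {\O}bro (see \cite{Cas06,Obr08}) with Fujita's numerical bases
(see \cite{Fuj19}). In particular, the count in Proposition~\ref{prop:count}
and the uniqueness argument in Lemma~\ref{le:unique} are adapted from
\cite{HN26}. Two further ideas are needed in the spherical case. First, we work
modulo a space of curve classes which varies with the vertex of the moment
polytope. This disposes of all colors except those of type $a$. Second, we
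treat colors of type $a$ like $G$-invariant divisors. For this, we replace the
moment polytope, which need not be a lattice polytope, by several lattice
polyhedra, and we minimize over the vertices of all of them at once.

\subsection*{List of general notation}
\begin{description}
\item[$\lin(I)$] linear span of a subset $I$ of a $\Q$-vector space,
\item[$\cone(I)$] convex cone generated by $I$,
\item[$\Lambda_\Q$] the vector space $\Lambda\otimes_\Z\Q$ for an abelian group
$\Lambda$,
\item[$S$] set of simple roots of $G$ with respect to $B$ and $T$.
\end{description}

\section{Notation and generalities}

Throughout, $X$ is a Gorenstein spherical Fano variety. We use \cite{Tim11} as
a general reference. After passing to a finite cover, we may assume that $G$ is
the product of a simply connected semisimple group and a torus, so that every
invertible sheaf on $X$ admits a $G$-linearization.

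Let $\Delta$ be the finite set of $B$-invariant prime divisors in $X$. It
consists of the set $\Delta^G$ of $G$-invariant ones and the set $\Dm$ of the
remaining ones, the \emph{colors}. For $\chi\in\Mm$ let $f_\chi$ be a
$B$-semi-invariant rational function of weight $\chi$. Every $D\in\Delta$
defines an element $\rho(D)$ of the dual lattice $\Nm$ of $\Mm$, and we write
\[
\langle D,\chi\rangle\coloneqq\langle\rho(D),\chi\rangle=\ord_D(f_\chi).
\]
The \emph{spherical roots} form a linearly independent set $\Sigma$ of
primitive elements of $\Mm$, and the \emph{valuation cone} is
\[
\Vm=\{\nu\in\Nm_\Q:\langle\nu,\gamma\rangle\le0\text{ for all }\gamma\in\Sigma\}.
\]
The map $\rho$ sends $\Delta^G$ injectively into $\Vm\setminus\{0\}$. The
variety $X$ is horospherical if and only if $\Sigma=\emptyset$.

For $\alpha\in S$ let $\Dm(\alpha)$ be the set of colors moved by the minimal
parabolic subgroup of $\alpha$, and put
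$S^p\coloneqq\{\alpha\in S:\Dm(\alpha)=\emptyset\}$. Then
$\rho_F=|S\setminus S^p|$. Every color lies in some $\Dm(\alpha)$. It has
\emph{type} $a$ if $\alpha\in\Sigma$, type $2a$ if $2\alpha\in\Sigma$, and type
$b$ otherwise, independently of the choice of $\alpha$. We have
$|\Dm(\alpha)|=2$ in the first case and $|\Dm(\alpha)|=1$ in the other two.
We will use the following known facts.

\begin{prop}\label{prop:colors}\leavevmode
\begin{enumerate}
\item \textup{(\cite[4.1, 4.2]{Bri97}, \cite[3.6]{Lun97}; see also
\cite[Theorems~1.2 and 1.5]{GH15})} There is an anticanonical divisor
$-K_X=\sum_{D\in\Delta}m_DD$ with $m_D\in\Z_{>0}$, where $m_D=1$ if $D$ is
$G$-invariant or of type $a$.
\item \textup{(\cite{Lun01}; see also \cite[Section~30.11]{Tim11})} Let $D$ be
of type $a$ and $\gamma\in\Sigma$. Then $\langle D,\gamma\rangle=1$ if
$\gamma\in S$ and $D\in\Dm(\gamma)$, and $\langle D,\gamma\rangle\le0$
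otherwise.
\item \textup{(\cite{Fos98}; see also \cite[Lemma~30.24]{Tim11})} Let $s\ne0$
be a $B$-semi-invariant rational section of weight $\chi$ of a $G$-linearized
invertible sheaf, and let $\alpha\in S$. Then
$\sum_{D\in\Dm(\alpha)}\ord_D(s)$ equals
$\frac12\langle\alpha^\vee,\chi\rangle$ if $2\alpha\in\Sigma$, and
$\langle\alpha^\vee,\chi\rangle$ otherwise.
\end{enumerate}
\end{prop}

By (3), if $D\in\Dm(\beta)$ is of type $2a$ or $b$, then $\rho(D)$ is a positive
multiple of $\beta^\vee|_\Mm$. Together with (2) and
$\rho(\Delta^G)\subseteq\Vm$, this gives
\begin{equation}\label{eq:sign}
\langle D,\alpha\rangle\le0\quad\text{for all }\alpha\in\Sigma\cap S
\text{ and }D\in\Delta\setminus\Dm(\alpha).
\end{equation}

For a closed orbit $Y$ put $\Delta_Y\coloneqq\{D\in\Delta:Y\subseteq D\}$ and
$\Cm_Y\coloneqq\cone(\rho(\Delta_Y))$. By the Luna--Vust theory (see
\cite{Kno91}), the cones $\Cm_Y$ are full-dimensional, their interiors meet
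$\Vm$, and they cover $\Vm$.

\begin{prop}[{\cite{Bri89}; see also \cite[Section~17]{Tim11}}]\label{prop:div}
Every divisor on $X$ is linearly equivalent to a $B$-invariant one, and the
$B$-invariant principal divisors are the $\Div f_\chi$. A $\Q$-divisor
$\delta=\sum_{D\in\Delta}\delta_DD$ is $\Q$-Cartier if and only if for every
closed orbit $Y$ there is $v_Y(\delta)\in\Mm_\Q$ with
\[
\delta_D+\langle D,v_Y(\delta)\rangle=0\quad\text{for all }D\in\Delta_Y.
\]
It is ample if and only if, in addition,
$\delta_D+\langle D,v_Y(\delta)\rangle>0$ for all $Y$ and all
$D\in\Delta\setminus\Delta_Y$.
\end{prop}

Finally, we will need Casagrande's theorem in its combinatorial form.

\begin{theorem}[\cite{Cas06}]\label{th:cas}
A simplicial reflexive polytope of dimension $r$ has at most $3r$ vertices. If
it has $3r$ vertices, then $r$ is even and its face fan is the fan of
$(S_3)^{r/2}$. In this case, it is a free sum of centrally symmetric hexagons.
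\end{theorem}

\section{Restricting divisors to a closed orbit}

Let $L$ be the vector space of $B$-invariant $\Q$-Cartier $\Q$-divisors on $X$.
Let $N_1\subseteq L^*$ be the space of linear forms vanishing on principal
divisors, which is the dual of $\Pic(X)_\Q$. The \emph{degree} of
$\ell\in N_1$ is $\deg\ell\coloneqq\ell(-K_X)$. We call $\ell$ \emph{effective}
if it is nonnegative on all ample divisors. Since these form an open cone in
$L$, a nonzero effective class is positive on each of them. In particular, it
has positive degree.

\begin{definition}
A \emph{moving point} is a linear map $p\colon L\to\Mm_\Q$ with
$p(\Div f_\chi)=-\chi$ for all $\chi\in\Mm$. We put $\bar p\coloneqq p(-K_X)$.
For $D\in\Delta$ we define $s_D(p)\in N_1$ by
\[
s_D(p)(\delta)\coloneqq\delta_D+\langle D,p(\delta)\rangle,
\]
and we call $D$ \emph{tight} at $p$ if $s_D(p)=0$. Finally, we put
\[
Z_p\coloneqq\lin\Bigl\{\sum_{D\in\Dm(\alpha)}s_D(p):
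\alpha\in S\setminus S^p\Bigr\}\subseteq N_1.
\]
\end{definition}

The maps $v_Y$ from Proposition~\ref{prop:div} are moving points. If $p$ is a
moving point, $\ell\in N_1$, and $e\in\Mm_\Q$, then
$p+\ell e\colon\delta\mapsto p(\delta)+\ell(\delta)e$ is a moving point, and
\begin{equation}\label{eq:move}
s_D(p+\ell e)=s_D(p)+\langle D,e\rangle\ell,\qquad
Z_{p+\ell e}+\Q\ell=Z_p+\Q\ell.
\end{equation}

Consider the graph whose vertices are the colors of type $a$ and whose edges
are the pairs $\Dm(\alpha)$ for $\alpha\in\Sigma\cap S$. We call its connected
components \emph{blocks}.

\begin{lemma}\label{le:span}
Let $p$ be a moving point. The classes $s_D(p)$ for $D\in\Delta$ span $N_1$.
Modulo $Z_p$, the class of a color of type $2a$ or $b$ is zero, and the classes
of two colors in the same block agree up to sign.
\end{lemma}
\begin{proof}
If all $s_D(p)$ vanish on $\delta$, then a positive multiple of $\delta$ is
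principal. This proves the first claim, and the second one follows from the
definition of $Z_p$.
\end{proof}

\begin{prop}\label{prop:restr}
For every closed orbit $Y$ we have $k_Y=\dim N_1/Z_{v_Y}$. In particular,
\[
\rho_X\le k_Y+\min\{\rho_F,|\Dm|\}.
\]
\end{prop}
\begin{proof}
Let $\delta\in L$ be a Cartier divisor with $v_Y(\delta)\in\Mm$. The sheaf
$\mathcal O_X(\delta)$ has a $B$-semi-invariant rational section with divisor
\[
\delta+\Div f_{v_Y(\delta)}=\sum_{D\in\Delta}s_D(v_Y)(\delta)\,D.
\]
Let $\chi$ be its weight. The support of this Cartier divisor does not contain
$Y$, so the section restricts to a nonzero rational section on the flag variety
$Y$. Hence $\mathcal O_X(\delta)|_Y$ is trivial if and only if
$\langle\alpha^\vee,\chi\rangle=0$ for all $\alpha\in S$. By
Proposition~\ref{prop:colors}(3), this means that $Z_{v_Y}$ vanishes on
$\delta$, which proves the formula for $k_Y$. The space $Z_{v_Y}$ is spanned by
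$\rho_F$ elements and lies in the span of the classes of the colors, which
proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:picard}, assuming Theorem~\ref{th:orbit}]
By Proposition~\ref{prop:restr}, we have
$\rho_X\le k(X)+\rho_F\le2r+\rho_F$, and equality forces $X$ to be hexagonal.
Conversely, a hexagonal variety is smooth and has $3r$ invariant prime divisors
and $\rho_F$ colors, so that
\begin{equation}\label{eq:hex}
\rho_X=|\Delta|-r=2r+\rho_F.
\end{equation}
The dimension $d-r$ of $F$ is the number of positive roots outside
$\lin(S^p)$, and $\rho_F$ counts the simple ones among them. The two numbers
agree if and only if every root in $S\setminus S^p$ is an isolated node of the
Dynkin diagram, that is, if and only if $F\cong(\Pb^1)^{d-r}$.
\end{proof}

\section{Examples illustrating Theorem~\ref{th:picard}}

\begin{example}\label{ex:hex}
The product $F\times(S_3)^{r/2}$ attains the bound $2r+\rho_F$ for every flag
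variety $F$ and every even $r$. For odd $r$, the product
$F\times\Pb^1\times(S_3)^{(r-1)/2}$, with $\C^*$ acting on $\Pb^1$, has rank
$r$ and Picard number $2r+\rho_F-1$.

By Proposition~\ref{prop:div}, which holds for any complete spherical variety,
a hexagonal variety is Fano if and only if $\rho(D)/m_D$ lies in the interior
of the free sum $Q$ of the $r/2$ hexagons for every color $D$. For
$F=(\Pb^1)^{d-r}$ we have $m_D=2$, and the condition says that each $\rho(D)$
is zero or a vertex of $Q$. This describes all varieties with $\rho_X=d+r$.
Being toric bundles over $(\Pb^1)^{d-r}$, they are smooth toric varieties.
\end{example}

\begin{example}\label{ex:nonhoro}
Let $\SL_2$ act diagonally on $W_1\coloneqq\Pb^1\times\Pb^1$, and let
$C\subseteq W_1$ be the diagonal. Let $W_2$ be the blowup of $W_1\times\Pb^1$
along $C\times\{0\}$, with the action of $\SL_2\times\C^*$. Let $W_3$ be the
blowup of $W_1\times W_1$ along $C\times C$, with the action of
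$\SL_2\times\SL_2$. These varieties are spherical, with the following
invariants.
\[
\begin{array}{c|cccc}
 & d & r & |\Sigma| & \rho_X\\\hline
W_1 & 2 & 1 & 1 & 2\\
W_2 & 3 & 2 & 1 & 4\\
W_3 & 4 & 2 & 2 & 5
\end{array}
\]
Both centers have codimension two and are cut out by sections of
$H\coloneqq\mathcal O(1,\ldots,1)$. If $E$ is the exceptional divisor, then the
anticanonical class $H+(H-E)$ is therefore ample. Thus all three varieties are
Fano, and they satisfy $\rho_X=d+r-1$.

The variety $W_3$ shows that $d+r$ cannot be replaced by $d+r-|\Sigma|$. Its
powers have Picard number $d+r-|\Sigma|/2$, and we do not know whether this
number is always an upper bound.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
If $\rho_X=d+r$, then $r$ is even, $X$ is horospherical, and $X$ is toric by
Example~\ref{ex:hex}. Since a non-toric $X$ also has $r\le d-1$, the three
upper bounds follow. The value in (1) is attained in Example~\ref{ex:hex}. The
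value in (2) is attained by a product of $W_1$ or $W_2$ with copies of $S_3$
and of the flag variety $\Pb^1$.

For (3), take $W_2\times(S_3)^{(d-3)/2}$. The action of any torus on this
variety descends to $W_2$, to $W_1\times\Pb^1$, and to $W_1$, where it
preserves $C$. The connected group of automorphisms of $W_1$ preserving $C$ is
$\mathrm{PGL}_2$, which has rank one. Hence the torus has no dense orbit.
\end{proof}

\section{Truncations of the moment polyhedron}

In this section, we construct the lattice polyhedra used in the proof of
Theorem~\ref{th:orbit}. If $r=0$, then $X=F$ and the theorem is trivial, so we
assume $r\ge1$ from now on.

\begin{definition}
A \emph{selection} is a set $A\subseteq\Delta$ consisting of $\Delta^G$ and at
most one color from each block. It is \emph{complete} if it meets every block.
For an ample $\delta\in L$ we put
\begin{align*}
Q^*_\delta&\coloneqq\{\chi\in\Mm_\Q:\langle D,\chi\rangle\ge-\delta_D
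\text{ for all }D\in\Delta\},\\
\Pi_A(\delta)&\coloneqq\{\chi\in Q^*_\delta-\cone(\Sigma):
\langle D,\chi\rangle\ge-\delta_D\text{ for all }D\in A\}.
\end{align*}
We abbreviate $\Pi_A\coloneqq\Pi_A(-K_X)$.
\end{definition}

We have $Q^*_\delta\subseteq\Pi_A(\delta)$, so $0$ is an interior point of
$\Pi_A$. The recession cone of $\Pi_A(\delta)$ is the strictly convex cone
\[
R_A\coloneqq\{\chi\in-\cone(\Sigma):\langle D,\chi\rangle\ge0
\text{ for all }D\in A\}.
\]
Every $D\in A$ has $m_D=1$. By \eqref{eq:sign}, a color
$D\in A\cap\Dm(\alpha)$ is the only element of $A$ which is positive on
$\alpha$. Hence $\rho$ maps $A$ injectively into $\Nm\setminus\{0\}$.

Let $\Sigma_A$ be the set of $\alpha\in\Sigma\cap S$ such that the block
containing $\Dm(\alpha)$ meets $A$. We call $f\in R_A$ \emph{$A$-standard} if
$f=-\gamma-\theta$, where $\gamma\in\Sigma$ and $\theta$ is a nonnegative
integral combination of $\Sigma_A$. Such vectors lie in $\Mm$.

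\begin{lemma}\label{le:standard}
Let $A$ be a selection.
\begin{enumerate}
\item Let $f=-\gamma-\theta$ be $A$-standard, and let $D$ be a color in a block
not meeting $A$. If $\langle D,f\rangle<0$, then $\langle D,f\rangle=-1$,
$\gamma\in S$, and $D\in\Dm(\gamma)$.
\item The cone $R_A$ is generated by finitely many $A$-standard vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\langle D,\theta\rangle\le0$ by \eqref{eq:sign}, so (1) follows from
Proposition~\ref{prop:colors}(2). We prove (2) by induction, starting with
$R_{\Delta^G}=-\cone(\Sigma)$. Suppose that we have $A$-standard generators of
$R_A$, and let $A'\coloneqq A\cup\{D\}$ with $D$ as in (1). Then $R_{A'}$ is
generated by the generators $f$ with $\langle D,f\rangle\ge0$ together with the
vectors $f+\langle D,f\rangle f'$, where $f$ and $f'$ are generators with
$\langle D,f\rangle>0$ and $\langle D,f'\rangle=-1$. By (1), the vector $-f'$
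is a nonnegative integral combination of $\Sigma_{A'}$. Hence all these vectors
are $A'$-standard.
\end{proof}

The \emph{tangent cone} of a polyhedron at a vertex is the cone generated by
the directions of the edges starting there.

\begin{prop}\label{prop:trunc}
For every selection $A$ there is a finite set $V_A$ of moving points such that
$p\mapsto p(\delta)$ is a bijection from $V_A$ onto the vertices of
$\Pi_A(\delta)$ for every ample $\delta$, and the tangent cone $C_{A,p}$ at
$p(\delta)$ does not depend on $\delta$. Moreover, the following hold.
\begin{enumerate}
\item We have $\bar p\in\Mm$ for all $p\in V_A$.
\item For $p\in V_A$ and $D\in\Delta$ the class $s_D(p)$ is effective, except
possibly when $D\notin A$ lies in a block meeting $A$.
\item The set $V_{\Delta^G}$ consists of the $v_Y$ for the closed orbits $Y$.
\item Let $A'=A\cup\{D\}$ be a selection with $D\notin A$. Then $V_{A'}$
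consists of $V_A$ and the moving points
\[
p=q+s_D(q)f,
\]
where $q\in V_A$ satisfies $s_D(q)\ne0$ and $f$ is an $A$-standard direction of
an unbounded edge at $q$ with $\langle D,f\rangle=-1$. At such a point $p$, the
color $D$ is tight and
\[
C_{A',p}=\{\chi\in C_{A,q}+\Q f:\langle D,\chi\rangle\ge0\}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion determines $V_A$ uniquely, so we may add the colors of $A$
in any order. We have $\Pi_{\Delta^G}(\delta)=Q^*_\delta-\cone(\Sigma)$. Its
normal fan is obtained by intersecting the inner normal fan of $Q^*_\delta$
with $\Vm$. By Proposition~\ref{prop:div}, the point $v_Y(\delta)$ is a vertex
of $Q^*_\delta$ with normal cone $\Cm_Y$. The cones $\Cm_Y\cap\Vm$ are
full-dimensional and cover $\Vm$, so they are the maximal cones of the normal
fan of $\Pi_{\Delta^G}(\delta)$. As $-K_X$ is Cartier, we have
$\bar v_Y\in\Mm$. This proves the first assertion and (1)--(3) for
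$A=\Delta^G$.

Now we pass from $A$ to $A'=A\cup\{D\}$. For $q\in V_A$ the class $s_D(q)$ is
effective by (2). Hence $q(\delta)$ satisfies the new inequality, either with
equality for all ample $\delta$ or strictly for all of them. It therefore
remains a vertex, with a tangent cone independent of $\delta$.

The new vertices are the points where the hyperplane
$\langle D,\cdot\rangle=-\delta_D$ crosses the relative interior of an edge.
Such an edge must be unbounded. The unbounded edges at $q(\delta)$ correspond
to the extremal rays of $C_{A,q}$ contained in $R_A$, so their directions do
not depend on $\delta$. These rays are extremal in $R_A$ and hence spanned by
$A$-standard vectors. With Lemma~\ref{le:standard}(1), we obtain (4) and the
first assertion for $A'$.

Let $p=q+s_D(q)f$ be a new vertex. As $\deg s_D(q)\in\Z$, we have
$\bar p\in\Mm$. The class $s_{D'}(p)$ is effective for $D'\in A'$ because
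$p(\delta)\in\Pi_{A'}(\delta)$. Let $D'$ be a color which lies in no block
meeting $A'$. Since $-f\in\cone(\Sigma_{A'})$, we have
$\langle D',f\rangle\ge0$ by \eqref{eq:sign}, so $s_{D'}(p)$ is effective by
\eqref{eq:move}.
\end{proof}

\begin{lemma}\label{le:depth}
Every $p\in V_A$ can be written as
\[
p=v_Y+t_1f_1+\ldots+t_jf_j
\]
with a closed orbit $Y$, $j\ge0$, $t_i\in N_1$, and $f_i\in\Mm$, in such a way
that there are $j$ distinct colors $D_1,\ldots,D_j\in A$ with
$p\notin V_{A\setminus\{D_i\}}$ for all $i$.
\end{lemma}
\begin{proof}
Add the colors of $A$ one at a time, and trace $p$ back using
Proposition~\ref{prop:trunc}(4). This gives an expression of the stated form
with $\deg t_i>0$, where the term $t_if_i$ appears when a color $D_i$ is added,
and $D_1,\ldots,D_j$ are added in this order. By Lemma~\ref{le:standard}(1),
the vector $f_i$ involves a simple root moving $D_i$, and otherwise only roots
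belonging to earlier blocks. Hence $f_1,\ldots,f_j$ are linearly independent.
The colors added before $D_i$ are nonnegative on $f_i$ by construction, and so
are the later ones by \eqref{eq:sign}.

It follows that $\Pi_{A\setminus\{D_1,\ldots,D_j\}}$ contains
$\bar v_Y+\cone(f_1,\ldots,f_j)$, which has $\bar p$ in its relative interior.
Given $i$, choose $0\ne f\in\lin(f_1,\ldots,f_j)$ with
$\langle D_l,f\rangle=0$ for all $l\ne i$. Then
$\bar p\pm\varepsilon f\in\Pi_{A\setminus\{D_i\}}$ for small $\varepsilon>0$,
so $\bar p$ is not a vertex of this polyhedron.
\end{proof}

\section{Bases of minimal degree}

A \emph{position} is a pair $(A,p)$ where $A$ is a complete selection and
$p\in V_A$. There are finitely many positions. For $u\in A$ the number
\[
\deg s_u(p)=1+\langle u,\bar p\rangle
\]
is a nonnegative integer, and it is zero only if $u$ is tight at $p$. Tight
elements of $A$ are nonnegative on $C_{A,p}$.

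A set $\Bm\subseteq A$ \emph{generates} at $(A,p)$ if the classes $s_u(p)$ for
$u\in\Bm$ span $N_1/Z_p$. Its \emph{degree} there is
$\sum_{u\in\Bm}\deg s_u(p)$. By Lemma~\ref{le:span}, the set $A$ itself
generates. Let $\mu$ be the least degree of a generating set, taken over all
positions.

\begin{definition}
A \emph{minimal basis} at $(A,p)$ is a generating set $\Bm$ of degree $\mu$
without tight elements. We put $w_\Bm\coloneqq\sum_{u\in\Bm}\rho(u)$.
\end{definition}

The classes of a minimal basis do form a basis of $N_1/Z_p$, since omitting an
element would lower the degree. Any generating set of degree $\mu$ becomes a
minimal basis once its tight elements are discarded.

\begin{definition}
Let $\Delta_{A,p}$ be the set of $D\in\Delta$ which are tight at $p$, where a
color of type $a$ is included only if the element of $A$ in its block is tight
as well. The position $(A,p)$ is \emph{regular} if $\rho(\Delta_{A,p})$ spans
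$\Nm_\Q$.
\end{definition}

We first show that minimal bases can be moved to regular positions. Consider
the finitely many classes $s=s_D(p)$, where $D\in\Delta$ and $(A,p)$ is a
position. We fix an ample $\delta_0\in L$ which is general and close to $-K_X$,
so that for all these classes
\begin{equation}\label{eq:generic}
s\ne0\ \Longrightarrow\ s(\delta_0)\ne0,\qquad
\deg s>0\ \Longrightarrow\ s(\delta_0)>0.
\end{equation}
We also fix $\nu$ in the interior of $\Vm$ and put
$h(p)\coloneqq\langle\nu,p(\delta_0)\rangle$. Note that $\nu$ is positive on
all standard vectors.

\begin{lemma}\label{le:regular}
For every position $(A_0,p_0)$ there is a regular position $(A,p)$ with
$h(p)\le h(p_0)$ such that every minimal basis at $(A_0,p_0)$ is a minimal
basis at $(A,p)$.
\end{lemma}
\begin{proof}
The position $(A_0,p_0)$ itself has the last property. Among all positions
with this property, choose $(A,p)$ with $h(p)$ minimal and, subject to this,
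with as many tight elements in $A$ as possible. Below, $\Bm$ is an arbitrary
minimal basis at $(A,p)$.

We claim that $p(\delta_0)\in Q^*_{\delta_0}$. Otherwise, we have
$s_{D'}(p)(\delta_0)<0$ for some $D'\in\Delta$. By
Proposition~\ref{prop:trunc}(2), the divisor $D'$ lies in the block of a color
$D\in A$ with $D\ne D'$, and $p\notin V_{A\setminus\{D\}}$. Hence
$p=q+s_D(q)f$ with $q\in V_{A\setminus\{D\}}$ as in
Proposition~\ref{prop:trunc}(4). Since $s_{D'}(q)$ and $s_D(q)$ are effective,
we have $\langle D',f\rangle<0$, so $\langle D',f\rangle=-1$. Therefore
\[
A'\coloneqq(A\setminus\{D\})\cup\{D'\},\qquad p'\coloneqq q+s_{D'}(q)f
\]
is a position. We have $p=p'+tf$, where
\[
t\coloneqq s_D(q)-s_{D'}(q)=-s_{D'}(p)=s_D(p').
\]
Thus $t(\delta_0)>0$, which gives $h(p')<h(p)$, and $\deg t\ge0$ by
\eqref{eq:generic}. As $D$ is tight at $p$ and $D'$ is tight at $p'$,
Lemma~\ref{le:span} shows $t\in Z_p\cap Z_{p'}$. By \eqref{eq:move}, we get
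$Z_p=Z_{p'}$ and $s_u(p)\equiv s_u(p')$ modulo this space for all $u$. Since
$D\notin\Bm$, the set $\Bm$ generates at $(A',p')$ and has no tight element
there. Its degree is $\mu-\langle w_\Bm,f\rangle\deg t$, which is at most $\mu$
because $f\in R_{A\setminus\{D\}}$. So $\Bm$ is a minimal basis at $(A',p')$.
This contradicts the choice of $(A,p)$ and proves the claim.

The vertex $p(\delta_0)$ of $\Pi_A(\delta_0)$ is thus also a vertex of the
subset $Q^*_{\delta_0}$. By \eqref{eq:generic}, the images of the divisors
tight at $p$ span $\Nm_\Q$. It remains to show that all these divisors belong
to $\Delta_{A,p}$. Suppose that $D'$ is a tight color of type $a$ and that the
element $D\in A$ of its block is not tight. Then
$p\in V_{A\setminus\{D\}}\subseteq V_{A'}$ for $A'$ as above. By
Lemma~\ref{le:span}, we have $s_D(p)\in Z_p$, so $D\notin\Bm$. Hence $\Bm$ is a
minimal basis at $(A',p)$. As $A'$ has more tight elements than $A$, this is
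again a contradiction.
\end{proof}

We represent each edge of $\Pi_A$ at $\bar p$ by a vector $e\in\Mm$, which we
also call an edge. For an unbounded edge, $e\in R_A$ is any lattice vector in
its direction. For a bounded edge with other end $p'\in V_A$, we take
$e\coloneqq\bar p'-\bar p$. Since the normal fan of $\Pi_A(\delta)$ does not
depend on $\delta$, we then have
\[
p'=p+\ell_ee\quad\text{with }\ell_e\in N_1\text{ and }\deg\ell_e=1.
\]

\begin{lemma}\label{le:edge}
Let $\Bm$ be a minimal basis at a regular position $(A,p)$. Let $e$ be an edge
at $\bar p$, with other end $p'$ if it is bounded.
\begin{enumerate}
\item Suppose that $u\in\Bm$ satisfies $\langle u,\bar p\rangle=0$ and
$\langle u,e\rangle<0$. Then $e$ is bounded, and $u$ is the unique element of
$\Bm$ which is tight at $p'$. In particular, there is at most one such $u$.
\item Suppose that $e$ is bounded and that $x\in A$ is tight at $p$ with
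$\langle x,e\rangle>0$. Then $\Bm\cup\{x\}$ generates at $(A,p')$ with degree
$\mu+\langle w_\Bm,e\rangle+\langle x,e\rangle$. In particular,
$-\langle w_\Bm,e\rangle\le\langle x,e\rangle$.
\item Suppose that $\langle w_\Bm,e\rangle<0$. Then $e$ is bounded. Every color
in $\Delta_{A,p}$ which is nonzero on $e$ has type $a$, and the element of $A$
in its block is positive on $e$. Moreover, some tight $x\in A$ is positive
on $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements of $A$ are nonnegative on $R_A$, which shows that $e$ is bounded
in (1) and (3). In (1), we have $\deg s_u(p')=1+\langle u,e\rangle\le0$, so $u$
is tight at $p'$. If $u'\in\Bm$ is tight at $p'$, then
$s_{u'}(p)\in\Q\ell_e$ by \eqref{eq:move}. Uniqueness follows from the linear
independence of the classes of $\Bm$.

By \eqref{eq:move}, the space $N_1/Z_{p'}$ is spanned by $\ell_e$ and the
$s_u(p')$ for $u\in\Bm$, and the degree of $\Bm$ at $p'$ is
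$\mu+\langle w_\Bm,e\rangle$. This gives (2), because
$s_x(p')=\langle x,e\rangle\ell_e$.

In (3), the degree of $\Bm$ at $p'$ is less than $\mu$. Hence $\Bm$ does not
generate there, so $\ell_e\notin Z_{p'}$. If a color $D\in\Delta_{A,p}$ is
nonzero on $e$, then $s_D(p')=\langle D,e\rangle\ell_e\notin Z_{p'}$. By
Lemma~\ref{le:span}, the color $D$ has type $a$, and the element of $A$ in its
block is not tight at $p'$. As this element is tight at $p$, it is positive on
$e$. The last assertion follows since, by regularity, some element of
$\Delta_{A,p}$ is nonzero on $e$.
\end{proof}

\section{Proof of Theorem~\ref{th:orbit}: the inequality $k(X)\le2r$}

Let $(A,p)$ be a position. The vector $-\bar p$ lies in the interior of
$C_{A,p}$. A \emph{decomposition} is an expression
\[
-\bar p=\sum_{e\in I}c_ee,
\]
where $I$ is a linearly independent set of edges at $\bar p$ and all $c_e$ are
positive. Every edge $e$ occurs in some decomposition. Indeed, let $c>0$ be
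maximal with $-\bar p-ce\in C_{A,p}$. The smallest face containing this vector
does not contain $e$, and we apply Carath\'eodory's theorem in that face.

If $x\in A$ is tight at $p$, then every decomposition gives
\begin{equation}\label{eq:one}
\sum_{e\in I}c_e\langle x,e\rangle=1,
\end{equation}
and all terms of this sum are nonnegative.

\begin{prop}\label{prop:count}
Let $\Bm$ be a minimal basis at a regular position $(A,p)$, and fix a
decomposition. If there are $j$ edges in $I$ on which all elements of $\Bm$
vanish, then
\[
|\Bm|\le2r-2j.
\]
If $|\Bm|=2r$, then every $e\in I$ has the following properties.
\begin{enumerate}
\item We have $\langle w_\Bm,e\rangle<0$, and
$\langle w_\Bm,e\rangle=-\langle x,e\rangle$ for every tight $x\in A$ which is
positive on $e$.
\item There is $u_e\in\Bm$ with $\langle u_e,\bar p\rangle=0$ and
$\langle u_e,e\rangle<0$.
\end{enumerate}
\end{prop}
\begin{proof}
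Every $u\in\Bm$ has $\langle u,\bar p\rangle\in\Z_{\ge0}$. We split $\Bm$ into
three parts.

The first part consists of the $u$ with $\langle u,\bar p\rangle\ge1$. Its size
is at most
\[
\langle w_\Bm,\bar p\rangle=\sum_{e\in I}-c_e\langle w_\Bm,e\rangle.
\]
If the term of $e$ is positive, then some tight $x\in A$ is positive on $e$ by
Lemma~\ref{le:edge}(3). For every such $x$, Lemma~\ref{le:edge}(2) and
\eqref{eq:one} give
\begin{equation}\label{eq:term}
-c_e\langle w_\Bm,e\rangle\le c_e\langle x,e\rangle\le1.
\end{equation}
As $j$ of the terms are zero, the first part has at most $|I|-j$ elements.

The second part consists of the $u$ with $\langle u,\bar p\rangle=0$ which do
not vanish on all of $I$. Each of them is negative on some $e\in I$. By
Lemma~\ref{le:edge}(1), there are at most $|I|-j$ of them.

The third part consists of the $u$ vanishing on $I$. They define nonzero linear
forms on $W\coloneqq\Mm_\Q/\lin(I)$. An interior point of $C_{A,p}$ maps to
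zero in $W$, so the images of the edges at $\bar p$ generate $W$ as a cone. By
Steinitz's theorem (see \cite{Dav54}), a set of at most $2\dim W$ of them
already does so. Each $u$ in the third part is negative on an edge in this set.
By Lemma~\ref{le:edge}(1), this part has at most $2(r-|I|)$ elements.

The three bounds add up to $2r-2j$. If $|\Bm|=2r$, then the first two parts
have $|I|$ elements each. For the first part this forces equality in
\eqref{eq:term} for every $e\in I$, which gives (1). For the second part it
gives (2).
\end{proof}

\begin{prop}\label{prop:ineq}
We have $k(X)\le2r$. If equality holds, then there is a minimal basis with $2r$
elements at a regular position.
\end{prop}
\begin{proof}
Among all positions admitting a minimal basis $\Bm$, choose $(A,p)$ with $h(p)$
minimal. By Lemma~\ref{le:regular}, we may assume that it is regular. Write
$p=v_Y+t_1f_1+\ldots+t_jf_j$ and choose $D_1,\ldots,D_j$ as in
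Lemma~\ref{le:depth}.

Fix $i$. By Proposition~\ref{prop:trunc}(4), with $D_i$ added last, the color
$D_i$ is tight at $p$, and
\[
p=q_i+s_{D_i}(q_i)g_i,
\]
where $q_i\in V_{A\setminus\{D_i\}}\subseteq V_A$ is a neighbor of $p$ and
$g_i$ is $(A\setminus\{D_i\})$-standard with $\langle D_i,g_i\rangle=-1$. In
particular, $h(q_i)<h(p)$. Let $e_i$ be the edge from $p$ to $q_i$, which is a
positive multiple of $-g_i$. The formula for the tangent cone shows that
$C_{A,p}$ is the sum of $\Q_{\ge0}e_i$ and the face on which $D_i$ vanishes.
Hence $e_i$ is the only edge at $\bar p$ on which $D_i$ is nonzero, and it
occurs in every decomposition by \eqref{eq:one}. The edges $e_1,\ldots,e_j$ are
distinct, as $\langle D_l,g_i\rangle\ge0$ for $l\ne i$.

Since $D_i\notin\Bm$, we have $\langle u,g_i\rangle\in\Z_{\ge0}$ for all
$u\in\Bm$. If one of these numbers were positive, we would have
$\langle w_\Bm,e_i\rangle+\langle D_i,e_i\rangle\le0$. By
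Lemma~\ref{le:edge}(2), there would be a minimal basis at $(A,q_i)$,
contradicting the minimality of $h(p)$. So $\Bm$ vanishes on
$e_1,\ldots,e_j$, and Proposition~\ref{prop:count} yields $|\Bm|\le2r-2j$.

By \eqref{eq:move}, we have $Z_p\subseteq Z_{v_Y}+\lin(t_1,\ldots,t_j)$. With
Proposition~\ref{prop:restr}, we obtain
\[
k_Y=\dim N_1/Z_{v_Y}\le\dim N_1/Z_p+j=|\Bm|+j\le2r-j.
\]
This proves the inequality. If $k(X)=2r$, then $j=0$ and $|\Bm|=2r$.
\end{proof}

\section{Proof of Theorem~\ref{th:orbit}: the extreme case $k(X)=2r$}

If $X$ is hexagonal, then \eqref{eq:hex} and Proposition~\ref{prop:restr} give
$k(X)\ge2r$, so equality holds. Conversely, assume $k(X)=2r$. We call a
position \emph{extreme} if it is regular and admits a minimal basis with $2r$
elements. Such a position exists by Proposition~\ref{prop:ineq}.

Let $(A,p)$ be any extreme position and $\Bm$ such a basis. Every edge $e$ at
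$\bar p$ occurs in a decomposition, so it has properties (1) and (2) of
Proposition~\ref{prop:count}. In particular, Lemma~\ref{le:edge}(3) applies to
all edges at $\bar p$, and they are all bounded. As they span $\Mm_\Q$,
property (1) shows that $w_\Bm$ is the same for all minimal bases with $2r$
elements at $(A,p)$.

\begin{lemma}\label{le:unique}
Let $e$ be an edge at $\bar p$ with other end $p'$. Exactly one tight $x\in A$
is nonzero on $e$, and $(A,p')$ admits a minimal basis with $2r$ elements.
\end{lemma}
\begin{proof}
There is such an $x$ by Lemma~\ref{le:edge}(3). For any such $x$, the set
$\Bm\cup\{x\}$ generates at $(A,p')$ with degree $\mu$, by
Lemma~\ref{le:edge}(2) and Proposition~\ref{prop:count}(1). Its only tight
element there is $u_e$, by Lemma~\ref{le:edge}(1). Hence
\[
\Bm_x\coloneqq(\Bm\setminus\{u_e\})\cup\{x\}
\]
is a minimal basis with $2r$ elements at $(A,p')$. By Lemma~\ref{le:regular},
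all the sets $\Bm_x$ are minimal bases at one common regular position, which is
then extreme. Therefore $w_{\Bm_x}=w_\Bm-\rho(u_e)+\rho(x)$ does not depend on
$x$. As $\rho$ is injective on $A$, the element $x$ is unique.
\end{proof}

\begin{lemma}\label{le:simple}
No color of type $2a$ or $b$ is tight at $p$. The images under $\rho$ of the
tight elements of $A$ form a basis of $\Nm_\Q$, and the edges at $\bar p$ are
positive multiples of the vectors of the dual basis.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:edge}(3), a tight color $D$ of type $2a$ or $b$ would vanish
on all edges at $\bar p$. This contradicts $\langle D,\bar p\rangle=-m_D\ne0$.

Now let $D'\in\Delta_{A,p}\setminus A$. Then $D'$ has type $a$, and the element
$D\in A$ of its block is tight. We claim that
$\langle D',e\rangle\ge\langle D,e\rangle$ for every edge $e$ at $\bar p$. If
$\langle D,e\rangle=0$, then $\langle D',e\rangle=0$ by
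Lemma~\ref{le:edge}(3). Otherwise, $D$ is not tight at the other end $p'$ of
$e$, so $p'\in V_{A\setminus\{D\}}\subseteq V_{A'}$ for
$A'\coloneqq(A\setminus\{D\})\cup\{D'\}$. By Lemmas~\ref{le:edge}(2) and
\ref{le:span}, the set $\Bm\cup\{D'\}$ generates at $(A',p')$. Its degree
$\mu+\langle w_\Bm,e\rangle+\langle D',e\rangle$ is therefore at least $\mu$.
As $\langle w_\Bm,e\rangle=-\langle D,e\rangle$, the claim follows.

Thus $\rho(D')-\rho(D)$ is nonnegative on $C_{A,p}$. It vanishes at the
interior point $-\bar p$, so $\rho(D')=\rho(D)$. By regularity, the images of
the tight elements of $A$ therefore span $\Nm_\Q$. Each of them is nonzero on
some edge, and by Lemma~\ref{le:unique} exactly one of them is nonzero on any
given edge. This proves the remaining assertions.
\end{proof}

\begin{prop}\label{prop:hexagons}
The position $(A,q)$ is extreme for every $q\in V_A$. The polyhedron $\Pi_A$ is
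a reflexive polytope, its dual has the vertex set $\rho(A)$, and its normal fan
is the fan of $(S_3)^{r/2}$.
\end{prop}
\begin{proof}
Let $e$ be an edge at $\bar p$ with other end $p'$. By Lemma~\ref{le:simple},
there are $r-1$ tight elements of $A$ which vanish on $e$. These and $u_e$ are
tight at $p'$, and their images span $\Nm_\Q$. Hence $(A,p')$ is regular, and
it is extreme by Lemma~\ref{le:unique}. The vertices of $\Pi_A$ are connected
by its bounded edges, so the first assertion follows.

Consequently, $\Pi_A$ has no unbounded edge and is a lattice polytope. By
Lemma~\ref{le:simple}, it is simple, and its facets through $\bar q$ are given
by $\langle x,\cdot\rangle=-1$ for the $x\in A$ tight at $q$. Hence it is
reflexive. Every $x\in A$ is negative at some vertex and thus tight there. So
the dual of $\Pi_A$ is a simplicial reflexive polytope with vertex set
$\rho(A)$. The set $A$ contains $\Bm$ and $r$ further elements which are tight
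at $p$, so $|A|\ge3r$. Now Theorem~\ref{th:cas} applies.
\end{proof}

\begin{prop}
The variety $X$ is hexagonal.
\end{prop}
\begin{proof}
A nonzero linear form is positive on at least two vertices of a free sum of
centrally symmetric hexagons. On the other hand, a spherical root is positive
on at most one element of $A$, by Proposition~\ref{prop:colors}(2). Hence
Proposition~\ref{prop:hexagons} gives $\Sigma=\emptyset$.

So $X$ is horospherical, all colors have type $b$, and $A=\Delta^G$. The set
$V_A$ consists of the $v_Y$, and by Lemma~\ref{le:simple} no color contains a
closed orbit. The colored fan of $X$ is thus the normal fan of $\Pi_A$, without
colors. The open $G$-orbit of $X$ is a torus bundle over $G/P^-$, and its
embedding with this colored fan is $G\times_{P^-}(S_3)^{r/2}$ (see
\cite[Section~2]{Pas08}).
\end{proof}

This completes the proof of Theorem~\ref{th:orbit}.

\end{document}
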